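\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bFi}{\boldsymbol{\Phi}}
\newcommand{\LF}{L^2_{\mathcal F}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
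\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[The inviscid limit up to the essential spectrum]{The inviscid limit of the Navier--Stokes spectrum up to the essential spectrum of the Euler operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For linear advective equations with small viscosity, Shvydkoy and Friedlander proved that eigenvalues converge to the inviscid ones to the right of the largest short-wave exponent. We prove convergence, with the spectral projections converging in norm, at every point from which the horizontal ray to the right misses the essential spectrum of the inviscid generator. For the Navier--Stokes operator at an arbitrary smooth steady Euler flow on $\T^3$ we obtain a necessary and sufficient condition: this convergence holds at a point of the unstable half-plane if and only if the point is outside the essential spectrum of the Euler operator, which we determine. In particular, every isolated unstable Euler eigenvalue of finite multiplicity persists. An example shows that inside the essential spectrum the viscous eigenvalues can converge to points that are not Euler eigenvalues.
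\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a smooth steady solution of the Euler equations
\begin{equation}\label{EE}
(u\cdot\nabla)u+\nabla P=0,\qquad \nabla\cdot u=0
\end{equation}
on $\T^n=\R^n/2\pi\Z^n$. Under the force $-\e\Delta u$ it is also a steady Navier--Stokes flow with viscosity $\e$. Its small perturbations obey
\begin{equation}\label{LNS}
f_t=-(u\cdot\nabla)f-(f\cdot\nabla)u-\nabla q+\e\Delta f,\qquad \nabla\cdot f=0.
\end{equation}
Write $\bL^\e$ for the right hand side, acting in the energy space. For $\e>0$ its spectrum is discrete, whereas the Euler operator $\bL^0$ has essential spectrum. The question is which unstable eigenvalues of $\bL^0$ survive a small viscosity, and whether viscosity creates others.

The geometric optics method \cite{FV,LH} attaches to $u$ a short-wave exponent $\mu$, and Vishik \cite{V} proved that $e^{t\mu}$ is the essential spectral radius of $e^{t\bL^0}$. Shvydkoy and Friedlander \cite{SF} showed, for a general class of advective equations, that the viscous eigenvalues converge to the inviscid ones in the half-plane $\re\lambda>\mu$. They noted that the same holds in Sobolev spaces, with the corresponding exponents. The later results known to us concern particular flows, as in \cite{ABC,CCDV}, or use hyperbolic dynamics to construct adapted spaces, as in \cite{DZ,CSV}.

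In two dimensions, if $\mu>0$, the essential spectrum of $\bL^0$ is the whole strip $|\re\lambda|\le\mu$ \cite{SL}, so the half-plane of \cite{SF} is the natural one. In three dimensions the situation is different. The number $\mu$ belongs to the evolution operator, whose essential spectrum is described in \cite{Sh10}. The essential spectrum of the generator can be much smaller. It was studied in \cite{LV,Sh06} through wave vectors orthogonal to $u$, and was described in \cite{Sh06} in Sobolev spaces of large order, the energy space being left open.

In this paper we show that in three dimensions the essential spectrum of the generator is the only obstruction to convergence in the unstable half-plane. There are two steps. First, for the whole class of \cite{SF}, high frequency viscous modes can occur at $\lambda$ only if $\lambda+s$ is in the essential spectrum of $\bL^0$ for some $s\ge0$. This is proved in Section \ref{S:high} from the positivity of the viscous damping factor, and it gives a general convergence theorem in Section \ref{S:general}. Second, for a steady Euler flow on $\T^3$, the unstable essential spectrum contains, with each of its points, the horizontal segment from that point to the imaginary axis. This is proved in Section \ref{S:main}. In Section \ref{S:vortex} a columnar vortex shows both that the new region is larger than that of \cite{SF} and that convergence fails inside the essential spectrum. The standard facts we use are stated in the appendix.

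\section{Formulation of the results}

As in \cite{SF}, we consider on $\T^n$ the operators
\[
\bL^\e f=-(u\cdot\nabla)f+\bA f+\e\Delta f,\qquad \e\ge0.
\]
Here $u$ is real, smooth and divergence-free, and $\bA$ is a $d\times d$ pseudodifferential operator with symbol $a_0+a_1$, where $a_0$ is smooth and $0$-homogeneous in $\xi\ne0$ and $a_1\in\mathcal S^{-1}$. A smooth $0$-homogeneous bundle with fibers $F(\xi)$ defines the space $\LF=\{f\in L^2:\hat f(k)\in F(k)\}$, the fiber $F(0)$ being chosen separately. Let $\bPi$ be the orthogonal projection onto $\LF$ and $p(\xi)$ its symbol. We assume that $\bL^0$ maps smooth elements of $\LF$ into $\LF$. Equation \eqref{LNS} is the case
\[
F(\xi)=\xi^\perp,\qquad a_0=\Big(2\frac{\xi\otimes\xi}{|\xi|^2}-\mathrm{id}\Big)\partial u .
\]

All spectra are taken in $\LF$, on the maximal domains. Smooth functions form a core, $\bL^0$ generates a group $\bG_t$, and $\bL^\e$ has compact resolvent for $\e>0$. We have
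\begin{equation}\label{energy}
\re\langle\bL^\e f,f\rangle\le\|\bA\|\,\|f\|^2-\e\|\nabla f\|^2 .
\end{equation}
By $\ess$ we mean the set of $\lambda$ for which $\bL^0-\lambda$ is not Fredholm.

\begin{definition}
A point $\lambda$ is \emph{regular} if there is $r_0>0$ such that:
\begin{enumerate}
\item[(a)] on each compact subset of $\{0<|\zeta-\lambda|\le r_0\}$ the resolvents $(\zeta-\bL^\e)^{-1}$ exist and are uniformly bounded for all small $\e\ge0$;
\item[(b)] the Riesz projections $\bP^\e=\frac1{2\pi i}\oint_{|\zeta-\lambda|=r_0}(\zeta-\bL^\e)^{-1}d\zeta$ converge to $\bP^0$ in operator norm as $\e\to0$.
\end{enumerate}
\end{definition}

At a regular point, for each small $r$ and all sufficiently small $\e$, the total algebraic multiplicity of the eigenvalues of $\bL^\e$ in $|\zeta-\lambda|<r$ equals the multiplicity of $\lambda$ for $\bL^0$, which may be zero. So regularity includes all the conclusions of \cite[Theorem 2.1]{SF}. It also forces $\bP^0$ to have finite rank. Hence \emph{no point of $\ess$ is regular}.

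\begin{theorem}\label{T:general}
If $\lambda+s\notin\ess$ for all $s\ge0$, then $\lambda$ is regular.
\end{theorem}

In particular, for every operator of the class, the largest open right half-plane of regular points is $\re\lambda>\sup\re\ess$. The condition on the ray cannot be replaced by $\lambda\notin\ess$ in general (see Section \ref{S:disc}). Our main result is that it can be for the equations of a three-dimensional fluid.

\begin{theorem}\label{T:main}
Let $u$ be any smooth solution of \eqref{EE} on $\T^3$, and let $\bL^\e$ be given by \eqref{LNS}. A point $\lambda$ with $\re\lambda>0$ is regular if and only if $\lambda\notin\ess$. In particular, every isolated unstable eigenvalue of $\bL^0$ of finite algebraic multiplicity is the limit of eigenvalues of $\bL^\e$ of the same total multiplicity.
\end{theorem}

To describe $\ess$ we recall the bicharacteristic-amplitude system
\begin{equation}\label{BAS}
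\dot x=u(x),\qquad \dot\xi=-\partial u^\top\xi,\qquad \dot b=a_0(x,\xi)b .
\end{equation}
Let $\varphi_t$ be the flow of $u$. Let $\chi_t$ be the flow of the first two equations, or its projection to $\T^n\times S^{n-1}$, and let $X$ be its generator. Let $\bB_t(x,\xi)$ be the fundamental matrix of the third equation. The principal symbol of the identity $(\bI-\bPi)\bL^0\bPi=0$ shows that $\bB_t$ maps $F(\xi)$ onto $F(\xi(t))$. Norms, traces and eigenvalues of $\bB_t$ always refer to this restriction. The exponent $\mu$ is $\lim_{t\to\infty}t^{-1}\log\max|\bB_t|$.

The quantity $u\cdot\xi$ is conserved, so the set
\[
\Sigma=\{(x,\xi)\in\T^n\times S^{n-1}:u(x)\cdot\xi=0\}
\]
is invariant. We denote its fiber over $x$ by $\Sigma_x$. For $u(x)\ne0$ let $\tau(x)\in(0,\infty]$ be the least period of $x$. Let $K$ be the set of limits of sequences $(x_j,\xi_j)\in\Sigma$ with $u(x_j)\neq0$ and $\tau(x_j)\to\infty$. It is compact and invariant. Put
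\[
\mu_K=\lim_{t\to\infty}\frac1t\log\max_K|\bB_t|,
\]
with $\mu_K=-\infty$ if $K$ is empty.

Call $x$ \emph{closing} if it lies on a closed streamline whose Poincar\'e map is the identity near $x$. In that case $\chi_{\tau(x)}$ fixes every $(x,\xi)$ with $\xi\perp u(x)$. Let $\mathcal E$ be the closure of the set of $\lambda$ such that $e^{\lambda\tau(x)}$ is an eigenvalue of $\bB_{\tau(x)}(x,\xi)$ for some closing $x$ and some $\xi\in\Sigma_x$.

\begin{theorem}\label{T:ess}
In the setting of Theorem \ref{T:main}, a point $\lambda$ with $\re\lambda>0$ belongs to $\ess$ if and only if $\re\lambda\le\mu_K$ or $\lambda\in\mathcal E$. If it does, then so does $\lambda-s$ for $0\le s<\re\lambda$.
\end{theorem}

Theorem \ref{T:main} follows at once from Theorems \ref{T:general} and \ref{T:ess}. One may still ask whether the eigenvalues alone, without the projections, converge to Euler eigenvalues in the whole unstable half-plane. The second part of the next theorem shows that they need not.

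\begin{theorem}\label{T:vortex}
There is a smooth solution $u$ of \eqref{EE} on $\T^3$, independent of $x_3$, with the following properties.
\begin{enumerate}
\item[(i)] For the steady flow $u+e_3$ we have $\mu=2$, and $\bL^0$ has no spectrum in $\re\lambda>\mu$. Every point with $\re\lambda>0$ is regular, and $\bL^0$ has infinitely many unstable eigenvalues.
\item[(ii)] For the flow $u$, each circle $|\lambda-2|=\rho$, $0<\rho<2$, contains a limit of eigenvalues of $\bL^{\e_k}$ for some sequence $\e_k\to0$. All but countably many of these circles contain no eigenvalue of $\bL^0$.
\end{enumerate}
\end{theorem}

\section{High frequency sequences}\label{S:high}

This section applies to the general class. A \emph{singular sequence} for $\lambda$ is a weakly null sequence of smooth unit vectors $f_j\in\LF$ with $(\bL^0-\lambda)f_j\to0$. A \emph{viscous singular sequence} is defined in the same way, with $(\bL^{\e_j}-\lambda)f_j\to0$ for some positive $\e_j\to0$.

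There is no singular sequence for $\lambda$ exactly when $\bL^0-\lambda$ has closed range and finite-dimensional kernel. The index is locally constant \cite[\S IV.5]{Kato}, and it vanishes for large $\re\lambda$. So the ray $\lambda+[0,\infty)$ misses $\ess$ if and only if none of its points has a singular sequence.

If $\lambda$ has no singular sequence, a diagonal argument gives $c>0$ such that
\begin{equation}\label{lower}
\liminf\|(\bL^0-\lambda)g_j\|\ge c\lim\|g_j\|
\end{equation}
for all weakly null smooth $g_j\in\LF$ with convergent norms. By \eqref{energy} we can take $c=1$ when $\re\lambda\ge\|\bA\|+1$. The condition $g_j\in\LF$ may be relaxed to $(\bI-\bPi)g_j\to0$. Indeed, $[\bPi,\bL^0]$ is bounded and vanishes on $\LF$, so that $(\bL^0-\lambda)\bPi g_j=\bPi(\bL^0-\lambda)g_j+o(1)$.

\begin{proposition}\label{P:shift}
If $\lambda$ has a viscous singular sequence, then $\lambda+s$ has a singular sequence for some $s\ge0$.
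\end{proposition}

The function $D_t$ in the proof is the damping factor of \cite[Theorem 3.1]{SF}. The way its positivity is used is modeled on Landau's theorem, by which the Laplace transform of a positive function is singular at its abscissa of convergence.

\begin{proof}
Suppose that no $\lambda+s$, $s\ge0$, has a singular sequence. Let $f_j$ be the viscous sequence and put $h_j=\sqrt{\e_j}$. By \eqref{energy}, $h_j\|\nabla f_j\|$ is bounded. So a subsequence has a semiclassical measure $\nu$ on $\T^n\times\R^n_\eta$ of mass one, see (A2). We write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$.

Let $w(x,\eta)$ be scalar and Schwartz in $\eta$, and put $\bW_j=\op[w(x,h_j\xi)]$. These symbols are bounded in $\mathcal S^0$. By (A1), $\bW_jf_j$ is weakly null, $(\bI-\bPi)\bW_jf_j\to0$, and
\[
(\bL^0-\lambda)\bW_jf_j=\bW_j(\bL^0-\lambda)f_j-\op[(Xw)(x,h_j\xi)]f_j+o(1).
\]
Now $(\bL^0-\lambda)f_j=-\e_j\Delta f_j+o(1)$, and $-\bW_j\e_j\Delta$ has the symbol $(|\eta|^2w)(x,h_j\xi)$. Thus \eqref{lower} at the point $\lambda+s$ gives a scalar inequality
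\begin{equation}\label{scalar}
c\,\|w\|_\nu\le\big\|(|\eta|^2-X-s)w\big\|_\nu ,
\end{equation}
with $c=c(s)>0$ for each $s\ge0$, and $c=1$ for large $s$.

For $t\ge1$ define the Gaussians
\[
D_t(x,\eta)=\exp\Big\{-\int_0^t|\partial\varphi_{t'}^{-\top}(x)\eta|^2dt'\Big\}.
\]
They satisfy $(|\eta|^2-X)D_t=-\partial_tD_t$ and decrease in $t$. Put $\alpha(t)=\|D_t\|_\nu\in(0,1]$.

Let $\phi>0$ be locally Lipschitz on $[1,\infty)$, with
\begin{equation}\label{phi}
\phi(1)=1,\qquad|\phi'-s\phi|\le\tfrac c2\phi,\qquad\lim_{t\to\infty}\phi(t)\alpha(t)=0.
\end{equation}
For $w=\int_1^R\phi(t)D_t\,dt$, integration by parts gives
\[
(|\eta|^2-X-s)w=D_1-\phi(R)D_R+\int_1^R(\phi'-s\phi)D_t\,dt .
\]
Since $D_t>0$, the last integral is pointwise at most $\frac c2w$ in absolute value. So \eqref{scalar} yields $\frac c2\|w\|_\nu\le1+\phi(R)\alpha(R)$. For $2\le T\le R$ we have $w\ge D_T\int_{T-1}^T\phi$. Letting $R\to\infty$, we obtain
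\begin{equation}\label{key}
\alpha(T)\int_{T-1}^T\phi(t)\,dt\le\frac2c,\qquad T\ge2 .
\end{equation}

Let $s_*\in[0,\infty]$ be the supremum of those $s$ for which $e^{st}\alpha(t)$ is bounded. If $s_*=\infty$, take $s$ large, $\phi=e^{s(t-1)}$ and $T=3$. Then \eqref{key} gives $e^s\alpha(3)\le2$ for all large $s$, which is false. If $s_*<\infty$, take $s=s_*$ and
\[
\phi(t)=\exp\big\{s_*(t-1)+\tfrac c2(T-1-|t-T|)\big\}.
\]
This function satisfies \eqref{phi}, and \eqref{key} gives $e^{(s_*+c/2)(T-2)}\alpha(T)\le2/c$ for all $T\ge2$. That contradicts the definition of $s_*$.
\end{proof}

The next two lemmas relate $\ess$ to the system \eqref{BAS}.

\begin{lemma}\label{L:measure}
Suppose that $\lambda$ has a singular sequence. Then there is a compact invariant set $Z\subset\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] For some $z\in Z$, the quantity $e^{-t\re\lambda}|\bB_t(z)|$ does not tend to $0$ as $t\to\infty$.
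\item[(ii)] Let $x_0$ lie in the projection of $Z$, and let $T>0$. Suppose that for each $\delta>0$, almost every $x$ in some neighborhood of $x_0$ has $u(x)\ne0$ and $|\tau(x)-T|\le\delta$. Then $\bB_T(x_0,\xi_0)b=e^{\lambda T}b$ for some $\xi_0\in\Sigma_{x_0}$ and some nonzero $b\in F(\xi_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bm$ be the defect measure (A3) of a subsequence, and put $\nu=\tr\bm$ and $Z=\supp\nu$. As $f_j\in\LF$, we have $\bm=p\,\bm\,p$. The functions
\begin{equation}\label{transport}
u\cdot\nabla f_j=(\bA-\lambda)f_j+o(1)
\end{equation}
are bounded in $L^2$. Hence $\op[u\cdot\xi/|\xi|]f_j\to0$, and $Z\subset\Sigma$.

We also have $\bG_tf_j=e^{\lambda t}f_j+o(1)$. Applying $\op[w]$, with $w$ scalar and $0$-homogeneous, and using (A4), we find
\[
e^{2t\re\lambda}\|w\|_\nu^2=\int|w\circ\chi_t|^2\tr(\bB_t\,d\bm\,\bB_t^*).
\]
So $Z$ is invariant, $\|w\circ\chi_t\|_\nu\le C\|w\|_\nu$ for $|t|\le1$, and $e^{t\re\lambda}\le\max_Z|\bB_t|$.

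If (i) failed, compactness would give finitely many positive times $t_i$ such that at each $z\in Z$ one of the numbers $e^{-t_i\re\lambda}|\bB_{t_i}(z)|$ is less than $1/2$. The cocycle property would then give $e^{-t\re\lambda}\max_Z|\bB_t|\to0$, a contradiction.

For (ii), let $\delta\le1$, and let $\psi(x)$ be a real cutoff supported in the corresponding neighborhood, with $\psi(x_0)=1$. Then $\|\psi\|_\nu>0$. For almost every $x\in\supp\psi$ we have $\varphi_Tx=\varphi_{T-\tau(x)}x$, and so
\[
|f_j(\varphi_Tx)-f_j(x)|\le\int_{-\delta}^\delta|u\cdot\nabla f_j|(\varphi_tx)\,dt .
\]
By \eqref{transport},
\[
\limsup\|\psi(f_j\circ\varphi_T-f_j)\|\le C\int_{-\delta}^\delta\|\psi\circ\varphi_{-t}\|_\nu\,dt\le C\delta\|\psi\|_\nu .
\]
By (A4), $\op[\bB_T]f_j=e^{\lambda T}f_j\circ\varphi_T+o(1)$. Therefore
\[
\int\psi^2\tr\big[(\bB_T-e^{\lambda T})\,d\bm\,(\bB_T-e^{\lambda T})^*\big]\le C\delta^2\|\psi\|_\nu^2,
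\]
with $C$ independent of $\psi$ and $\delta$. So there are $(x,\xi)\in Z$ with $x\in\supp\psi$ and a unit vector $b\in F(\xi)$ such that $|\bB_T(x,\xi)b-e^{\lambda T}b|\le C\delta$. Now let $\delta\to0$ and shrink $\supp\psi$ to $x_0$.
\end{proof}

By (i), $\ess$ lies in $\re\lambda\le\mu_\Sigma$, where $\mu_\Sigma\le\mu$ is the maximal exponent of $\bB_t$ over $\Sigma$. Thus Theorem \ref{T:general} contains the theorem of \cite{SF}.

\begin{lemma}\label{L:wkb}
If $\lambda\notin\ess$, then $\lambda\notin\mathcal E$, and the cocycle $e^{-t\re\lambda}\bB_t$ has an exponential dichotomy over $K$.
\end{lemma}

\begin{proof}
Let $(x,\xi)\in\Sigma$ with $u(x)\ne0$. Let $b(t)\in F(\xi(t))$ be smooth and supported in an interval shorter than $\tau(x)$. The corresponding arc of the streamline lies in a flow box. In that box choose real functions $S$ and $\psi$, constant along streamlines, such that $\nabla S=\xi(t)$ on the arc and $\psi$ is supported in a thin tube around it. This is possible because $\xi\perp u(x)$. Extend $b$ to a smooth function $\tilde b$ with values in $F(\nabla S)$ that vanishes near the ends of the box.

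As $R\to\infty$, the functions $g_R=\psi\tilde be^{iRS}$ are weakly null. By (A5), $(\bI-\bPi)g_R\to0$ and
\[
(\bL^0-\lambda)g_R=\psi e^{iRS}\big(-u\cdot\nabla+a_0(\cdot,\nabla S)-\lambda\big)\tilde b+o(1).
\]
Apply \eqref{lower} and then shrink the tube. Since the flow preserves volume, we obtain
\begin{equation}\label{ode}
c^2\int|b|^2dt\le\int|\dot b-(a_0-\lambda)b|^2dt,
\end{equation}
where $c$ depends only on $\lambda$.

The adjoint of $\bL^0-\lambda$ in $\LF$ is Fredholm too, and it sends $\bPi g$ to $\bPi(u\cdot\nabla+\bA^*-\bar\lambda)g$. The same test functions therefore give, after decreasing $c$,
\begin{equation}\label{ode*}
c^2\int|b|^2dt\le\int\big|p\big(\dot b+(a_0^*-\bar\lambda)b\big)\big|^2dt.
\end{equation}

If $x$ is closing, $S$ and $\psi$ can be chosen on a tube around the whole closed streamline. Then \eqref{ode} holds for $\tau(x)$-periodic $b$, with the integrals taken over a period. If $\bB_{\tau(x)}b_0=e^{\lambda'\tau(x)}b_0$ with $b_0\ne0$, the choice $b=e^{-\lambda't}\bB_tb_0$ gives $|\lambda-\lambda'|\ge c$. Hence $\lambda\notin\mathcal E$.

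By continuity, \eqref{ode} and \eqref{ode*} hold for all compactly supported $b$ along the orbit of any point of $K$. Suppose that $b(t)=e^{-\lambda t}\bB_tb_0$ is bounded on $\R$ along such an orbit. Applying \eqref{ode} to $\theta b$, with a scalar cutoff $\theta(t)$, gives $c^2\int\theta^2|b|^2\le\int\dot\theta^2|b|^2$. By approximation we may take $\theta=e^{-c|t|/2}$, which forces $b=0$. The function $e^{\bar\lambda t}(\bB_t^*)^{-1}b_0$ annihilates the right hand side of \eqref{ode*}, so in the same way it is bounded only if $b_0=0$. The dichotomy now follows from (A6).
\end{proof}

\section{Proof of the general theorem}\label{S:general}

We pass from singular sequences to eigenvalues by the method of Vock and Hunziker \cite{VH}.

The set $\mathcal R$ of points satisfying the hypothesis of Theorem \ref{T:general} is open and connected, and it contains the half-plane $\re\zeta>\|\bA\|$. By the analytic Fredholm theorem, the spectrum of $\bL^0$ in $\mathcal R$ consists of isolated eigenvalues of finite algebraic multiplicity. By Proposition \ref{P:shift}, no point of $\mathcal R$ has a viscous singular sequence. Given $\lambda\in\mathcal R$, choose $r_0$ so that the disc $|\zeta-\lambda|\le r_0$ lies in $\mathcal R$ and contains no spectrum of $\bL^0$ except possibly $\lambda$.

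Suppose that (a) fails. Then there are $\e_j\to0$, a point $\zeta\ne\lambda$ of the disc, and smooth unit vectors $f_j$ with $(\bL^{\e_j}-\zeta)f_j\to0$. Any weak limit point $f$ solves $\bL^0f=\zeta f$, so $f=0$. Thus $f_j$ is a viscous singular sequence, which is impossible. This proves (a).

For $\zeta$ in the punctured disc and smooth $g$,
\[
(\zeta-\bL^\e)^{-1}(\zeta-\bL^0)g=g+\e(\zeta-\bL^\e)^{-1}\Delta g\to g.
\]
Hence the resolvents converge strongly, and so $\bP^\e\to\bP^0$ strongly.

We claim that $\bP^{\e_j}f_j\to0$ whenever $\e_j\to0$, $\|f_j\|\le1$ and $f_j$ is weakly null. Since $\lambda$ has no viscous singular sequence, \eqref{lower} holds with $\bL^{\e_j}$ in place of $\bL^0$, with some $c>0$ independent of the sequences. Let $r<\min(r_0,c/2)$ and $|\zeta-\lambda|=r$. The sequence $g_j=(\zeta-\bL^{\e_j})^{-1}f_j$ is bounded by (a). It is weakly null, because its weak limit points solve $\bL^0g=\zeta g$. So
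\[
c\limsup\|g_j\|\le1+r\limsup\|g_j\|,
\]
and $\limsup\|g_j\|\le2/c$. By (a), for large $j$ the projection $\bP^{\e_j}$ can be computed on the circle of radius $r$. Fatou's lemma gives $\limsup\|\bP^{\e_j}f_j\|\le2r/c$. As $r$ is arbitrarily small, the claim follows.

Finally, let $\e_j\to0$ and $\|f_j\|=1$, and pass to a subsequence with $f_j\rightharpoonup f$. In the sum
\[
(\bP^{\e_j}-\bP^0)f_j=(\bP^{\e_j}-\bP^0)f+\bP^{\e_j}(f_j-f)-\bP^0(f_j-f)
\]
all three terms tend to zero, the last because $\bP^0$ has finite rank. This proves (b) and Theorem \ref{T:general}. \qed

\section{Proof of the main theorem}\label{S:main}

It remains to prove Theorem \ref{T:ess}. Let $u$ solve \eqref{EE} on $\T^3$, and put $\omega=\curl u$ and $M=\partial u$. Then $u$ and $\omega$ commute, and $u\times\omega=\nabla\beta$, where $\beta=P+|u|^2/2$ is a first integral. Along a streamline, both $u$ and $\omega$ solve $\dot v=Mv$.

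Since $\tr M=0$, the cross product of two solutions of $\dot v=Mv$ solves $\dot\xi=-M^\top\xi$, and conversely. Together with $(M-M^\top)b=\omega\times b$, this gives the following well-known identities for solutions $b,b_1,b_2\perp\xi$ of \eqref{BAS} (cf. \cite{FV,LH}):
\begin{gather}
\dot v=Mv+(\xi\cdot\omega)b\quad\text{for }v=\xi\times b,\label{vort}\\
\xi\cdot\omega=\mathrm{const},\qquad\xi\cdot(b_1\times b_2)=\mathrm{const}.\label{cons}
\end{gather}
In particular, $\bB_t$ multiplies areas by $|\xi(0)|/|\xi(t)|$.

\begin{lemma}\label{L:linear}
Suppose that $|u|$ is bounded below on the forward orbit of $x$, and that $\xi$ is orthogonal to $u(x)$ and $\omega(x)$. Then
\[
|\bB_t(x,\xi)|\le\frac{C}{|\xi(t)|}\Big(1+\int_0^t|\xi(t')|\,dt'\Big),\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
By \eqref{vort}, $\dot v=Mv$. Write $v=\alpha u+v^\perp$ with $v^\perp\perp u$. The vector $u\times v$ is parallel to $\xi$ and solves the same equation, so it is a constant multiple of $\xi(t)$. Hence $|v^\perp|\le C|\xi|$. Differentiating $\alpha|u|^2=v\cdot u$ gives
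\[
\dot\alpha|u|^2=Mv^\perp\cdot u+v^\perp\cdot Mu=O(|\xi|).
\]
It remains to use $|b|=|v|/|\xi|$ and $|\xi(t)|\le|\xi(0)|+C\int_0^t|\xi|$.
\end{proof}

\begin{lemma}\label{L:types}
Every $x\in\T^3$ has at least one of the following properties.
\begin{enumerate}
\item[(1)] $\Sigma_x\subset K$.
\item[(2)] $|\bB_t(z)|=O(t)$ as $t\to\infty$, for every $z\in\Sigma_x$.
\item[(3)] Near $x$ the zeros of $u$ form a null set, all other points $x'$ are closing, and $\tau(x')\to T\in(0,\infty)$ as $x'\to x$. Every point of $\Sigma_x$ is a limit of points of $\Sigma$ lying over closing points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let first $u(x)\ne0$. If $\tau$ is unbounded in every neighborhood of $x$, then (1) holds. Otherwise $x$ lies on a closed streamline, and its Poincar\'e map $\mathcal P$ satisfies $\mathcal P^N=\mathrm{id}$ near $x$ for some $N$.

If $u\times\omega=0$ at $x$, Lemma \ref{L:linear} applies to every $\xi\in\Sigma_x$. As $\xi(t)$ is periodic, (2) holds. If $u\times\omega\ne0$, then $\mathcal P$ preserves orientation and the function $\beta$, whose gradient does not vanish. So $\mathcal P$ acts as an increasing map on each level curve of $\beta$ in the section. A periodic point of an increasing map is fixed. Hence $\mathcal P=\mathrm{id}$ near $x$, and (3) holds.

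Now let $u(x)=0$, and let $M$ denote $\partial u(x)$. Commutation gives $M\omega=0$, and then also $M^\top\omega=0$. So either $\omega(x)=0$ and $M$ is symmetric, or $M$ is the direct sum of $0$ and a traceless map of the plane $\omega^\perp$. This leaves three cases.

\emph{Nilpotent case:} $M=a\otimes a'$ with $a\perp a'$, possibly $M=0$. Here $|\xi(t)|$ is constant or tends to infinity. From \eqref{BAS} one finds that $(a'\cdot b)|\xi|^2$ is constant and $|\dot b|\le C|a'\cdot b|$. So (2) holds.

In the other two cases $M$ has rank at least two. Given $\xi$, choose $y$ with $0\ne My\perp\xi$, and put $x_\delta=x+\delta y$. As $\delta\downarrow0$, the direction of $u(x_\delta)$ tends to $e=My/|My|$. So $(x,\xi)$ is a limit of points of $\Sigma$ over $x_\delta$.

\emph{Hyperbolic case:} $M\ne0$ is diagonalizable over $\R$. Suppose that $\tau(x_\delta)\to T<\infty$ along a subsequence. If $T=0$, the velocity has direction $e+o(1)$ all along a short closed loop, which is absurd. If $T>0$, the identity $\partial\varphi_{\tau(x_\delta)}u(x_\delta)=u(x_\delta)$ gives $e^{TM}e=e$. Then $e\in\ker M\cap\Ran M=\{0\}$, again absurd. Thus $\tau(x_\delta)\to\infty$, and (1) holds.

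\emph{Elliptic case:} $\omega(x)\ne0$, and $M$ has eigenvalues $0$ and $\pm2\pi i/T$. Choose local coordinates $(y,\ell)\in\R^2\times\R$ centered at $x$ in which $\omega=\partial_\ell$. The components of $u$ and the volume density are then independent of $\ell$. The $y$-component of $u$ is an area-preserving planar field with a nondegenerate center. Its orbits near $y=0$ are closed, with periods tending to $T$. During one such period $\ell$ changes by an amount $d(y)$, and $d(y)\to0$ as $y\to0$.

If $d$ vanishes identically near $0$, then (3) holds. Otherwise take $y_j\to0$ with $d(y_j)\ne0$. The streamline through $(y_j,0)$ stays in the chart, without closing, for a time that tends to infinity. Along a subsequence, the direction of $u$ at $(y_j,0)$ converges to some $e\in\Ran M$. So $K$ contains the great circle $e^\perp$ of $\Sigma_x$. By invariance it contains all the circles $(e^{tM}e)^\perp$. Since $e^{tM}e$ takes every direction in the plane $\Ran M$, these circles cover the sphere, and (1) holds.
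\end{proof}

\begin{lemma}\label{L:stable}
If $\gamma>0$ and $e^{-\gamma t}\bB_t$ has an exponential dichotomy over $K$, then $\mu_K<\gamma$.
\end{lemma}

The topological step in the proof is the one used in \cite{Sh10} for the evolution operator.

\begin{proof}
The cocycle is real, so its unstable bundle $E^u$ is real. The dimension of $E^u$ is invariant and locally constant. Hence the set $K^u\subset K$ on which $E^u\ne0$ is compact and invariant. We must show that it is empty. Suppose it is not, and let $K_0$ be its projection to $\T^3$.

A point $x\in K_0$ cannot have property (2), since vectors of $E^u$ grow exponentially. It cannot have property (3), since then no point of $K$ would lie over it. So $\Sigma_x\subset K$. As $\Sigma_x$ is connected, $E^u$ has a constant positive dimension on it.

Suppose that $u(x)=0$ for some $x\in K_0$. Then $\Sigma_x=S^2$ and $E^u$ is a subbundle of $TS^2$. The sphere carries no continuous line field, so $\dim E^u=2$. By \eqref{cons}, $e^{-tM^\top}\xi\to0$ for all $\xi$, contrary to $\tr M=0$. Thus $|u|$ is bounded below on $K_0$.

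If $u\times\omega$ does not vanish on $K_0$, then along any orbit in $K_0$ the solution $\xi(t)=u\times\omega$ is bounded above and below. Lemma \ref{L:linear} gives $|\bB_t|=O(t)$ at a point of $K^u$, which is impossible.

So $u\times\omega=0$ at some $x\in K_0$, and Lemma \ref{L:linear} applies to all $\xi\in\Sigma_x$. Since $|\bB_t|\ge ce^{\gamma t}$ on $K^u$, we get
\[
|\xi(t)|\le Ce^{-\gamma t}\Big(1+\int_0^t|\xi|\Big).
\]
Gr\"onwall's lemma gives $\xi(t)\to0$. But the cross product of two independent solutions $\xi(t)$ orthogonal to $u$ is a nonzero constant multiple of $u(\varphi_tx)$, which is bounded below. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ess}]
Let $\mathcal E'$ be the set of $\lambda$ with $\re\lambda>0$ such that $\re\lambda\le\mu_K$ or $\lambda\in\mathcal E$. By Lemmas \ref{L:wkb} and \ref{L:stable}, $\mathcal E'\subset\ess$.

Next we show that
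\begin{equation}\label{left}
\lambda\in\mathcal E',\quad0\le s<\re\lambda\quad\Longrightarrow\quad\lambda-s\in\mathcal E'.
\end{equation}
This is clear if $\re\lambda\le\mu_K$. The property passes to closures, so we may assume that $e^{\lambda T}$ is an eigenvalue of $\bB_T(x,\xi_0)$, where $x$ is closing, $T=\tau(x)$ and $\xi_0\in\Sigma_x$. For each $\xi$ on the circle $\Sigma_x$, the map $\bB_T(x,\xi)$ is a real map of the plane $\xi^\perp$, of determinant one by \eqref{cons}. So $e^{\lambda T}$ is real, and the trace at $\xi_0$ equals $2\cosh\lambda T$.

At a point $\xi_1\in\Sigma_x$ orthogonal to $\omega(x)$, Lemma \ref{L:linear} gives $|\bB_t|=O(t)$. So the trace at $\xi_1$ lies in $[-2,2]$. The real number $2\cosh((\lambda-s)T)$ lies between these two traces, and is therefore the trace at some $\xi\in\Sigma_x$. Then $e^{(\lambda-s)T}$ is an eigenvalue of $\bB_T(x,\xi)$, which proves \eqref{left}.

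Now let $\re\lambda>0$ and $\lambda\notin\mathcal E'$. We claim that $\lambda$ has no singular sequence. Otherwise take $Z$ from Lemma \ref{L:measure}. Over points with property (1) or (2) we have $e^{-t\re\lambda}|\bB_t|\to0$. So by part (i) of that lemma, the projection of $Z$ contains a point $x_0$ with property (3). By part (ii), $\bB_T(x_0,\xi_0)b=e^{\lambda T}b$ for some $\xi_0\in\Sigma_{x_0}$ and nonzero $b\perp\xi_0$.

Approximate $(x_0,\xi_0)$ by $(x_j,\xi_j)\in\Sigma$ with $x_j$ closing. Then $\tau(x_j)\to T$. By continuity, $\bB_{\tau(x_j)}(x_j,\xi_j)$ has an eigenvalue $e^{\lambda_j\tau(x_j)}$ with $\lambda_j\to\lambda$. Thus $\lambda\in\mathcal E$, a contradiction.

By \eqref{left}, the claim applies to every point of the ray $\lambda+[0,\infty)$. Hence $\lambda\notin\ess$. This proves Theorem \ref{T:ess}, and with it Theorem \ref{T:main}.
\end{proof}

\section{A columnar vortex}\label{S:vortex}

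In this section we prove Theorem \ref{T:vortex}. The instability involved is the centrifugal one of Rayleigh \cite{R}. Related short-wave modes of vortex columns in the whole space are constructed in \cite{AO}.

Use cylindrical coordinates $(r,\theta,x_3)$ in $[-\pi,\pi]^3$, and let $D$ be the planar disc $r<2$. Choose $g\in C_c^\infty(0,2)$ with $0\le g\le4$, $g(r)=4$ only at $r=1$, and $\int_1^2g(r)\,dr/r=1$. Put
\[
\Omega(r)=\int_r^\infty g(r')\frac{dr'}{r'},\qquad u=r\Omega(r)e_\theta .
\]
Then $\Omega\ge0$ and $\Omega(1)=1$, and both $u$ and $u+e_3$ solve \eqref{EE} on $\T^3$. Their strain matrix has eigenvalues $0$ and $\pm g/2$. So $\mu\le2$, and
\begin{equation}\label{two}
\re\langle\bL^\e f,f\rangle\le2\|f\|^2-\e\|\nabla f\|^2 .
\end{equation}
At $r=1$, $\xi=e_3$, the amplitude equation reads $\dot b_r=2b_\theta$, $\dot b_\theta=2b_r$. Hence $\mu=2$. As $|\xi|$ is constant on this orbit, the exponents used in \cite{SF} for Sobolev spaces are also at least $2$.

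\smallskip
\emph{Step 1: the essential spectrum for $u+e_3$.} Along a bicharacteristic, $r$, $\xi_3$ and $m=r\xi_\theta$ are constant, and $\dot\xi_r=mg/r$. On $\Sigma$ we have $m\Omega+\xi_3=0$.

If $g(r)=0$, the strain vanishes and $|b|$ is constant. If $g(r)\ne0$, then either $m\ne0$ and $|\xi|\to\infty$, or $m=\xi_3=0$, $|\xi|$ is constant and $\xi\cdot\omega=0$. In both cases the last term of \eqref{vort} is $o(|v|)$. In the frame $e_r,e_\theta,e_3$, the equation $\dot v=Mv$ has a constant nilpotent matrix. So $v$, and with it $b$, grows subexponentially.

By Lemma \ref{L:measure}(i) there is no unstable essential spectrum. Thus every unstable point is regular for $u+e_3$.

Let $\bL_k^\e$ be the operator for $u$ restricted to fields proportional to $e^{ikx_3}$. The corresponding operator for $u+e_3$ is $\bL_k^\e-ik$. It follows that the unstable spectrum of $\bL_k^0$ consists of isolated eigenvalues, each of which is a limit of eigenvalues of $\bL_k^\e$. It also follows that the Euler operator for $u$ has only countably many unstable eigenvalues. We next show that $\bL_k^0$ has an eigenvalue $\lambda_k\to2$ as $k\to\infty$.

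\smallskip
\emph{Step 2: the same vortex on $\R^2\times\T$.} Let $\bPi_k$ be the Leray projection on fields $f(x_1,x_2)e^{ikx_3}$ with $f\in L^2(\R^2)$. Put $\bN f=(u\cdot\nabla)f+(f\cdot\nabla)u$, and let $\mathcal L_k=-\bPi_k\bN$ act on the range of $\bPi_k$. On the angular harmonic $e^{im\theta}$ this operator is bounded, and
\[
\bN f=im\Omega f-2\Omega f_\theta e_r+(2\Omega-g)f_re_\theta .
\]
Consequently,
\begin{align*}
\re\langle\mathcal L_kf,f\rangle&=\int g\re(f_\theta\bar f_r),\\
\im\langle\mathcal L_kf,f\rangle&=-m\int\Omega|f|^2+\int(4\Omega-g)\im(f_\theta\bar f_r).
\end{align*}
If $\|f\|=1$ and the real part is close to $2$, then $|f|^2$ is concentrated near $r=1$, where $\Omega=1$ and $4\Omega-g=0$. The imaginary part then has modulus at least $1/2$ for all $m\ne0$. So the numerical ranges for $m\ne0$ avoid a fixed disc centered at $2$. On a smaller disc, the resolvents on these harmonics are bounded uniformly in $m\neq0$ and $k$.

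For $m=0$, split $f$ into its meridional and azimuthal parts. Then
\[
\mathcal L_k=\begin{pmatrix}0&\bC_1\\ \bC_2&0\end{pmatrix},\qquad \bC_1f_\theta=\bPi_k(2\Omega f_\theta e_r),\qquad \bC_2f=(g-2\Omega)f_r .
\]
The operator $\bS_k=\bC_1\bC_2$ is self-adjoint, with quadratic form $\int2\Omega(g-2\Omega)|f_r|^2$. With $\bQ=(\zeta^2-\bS_k)^{-1}$ we have
\[
(\zeta-\mathcal L_k)^{-1}=\begin{pmatrix}\zeta\bQ&\bQ\bC_1\\ \bC_2\bQ&\zeta^{-1}(\bI+\bC_2\bQ\bC_1)\end{pmatrix}.
\]
Now $2\Omega(g-2\Omega)\le g^2/4\le4$, with equality at $r=1$. Testing with $f_r$ supported near $r=1$ and $f_3=i(rf_r)'/(kr)$ shows that $\max\sigma(\bS_k)\to4$.

On the spectral subspace of $\bS_k$ for $[1,4]$ we have $\|f\|\le2\|f_r\|_{L^2(D)}$. The planar field $f_re_r$ is curl-free, so
\[
\|\nabla(f_re_r)\|=\|\diver(f_re_r)\|=k\|f_3\|\le2k\|f_r\|_{L^2(D)} .
\]
By Weyl's law for the Neumann Laplacian on $D$, this subspace has dimension $O(k^2)$.

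Thus $\mathcal L_k$ has the eigenvalue $(\max\sigma(\bS_k))^{1/2}$, which tends to $2$. Around it there is a circle $\Gamma_k$, of radius between $1/k$ and $2/k$, at distance at least $ck^{-3}$ from the square roots of all the eigenvalues just counted. On this circle $\|(\zeta-\mathcal L_k)^{-1}\|=O(k^3)$.

\smallskip
\emph{Step 3: passage to the torus.} The range of $\bN$ consists of fields supported in $\overline D$. So $\bT=-\bN\bPi_k$, on its maximal domain, is a closed operator in $L^2(D)$. For nonzero $\zeta\notin\sigma(\mathcal L_k)$,
\begin{equation}\label{swap}
(\zeta-\bT)^{-1}=\zeta^{-1}\big(\bI-\bN(\zeta-\mathcal L_k)^{-1}\bPi_k\big).
\end{equation}
For divergence-free $f$ we have $(\bI-\bPi_k)\bN f=2(\bI-\bPi_k)(f\cdot\nabla)u$, so $\|\bN f\|\le\|\mathcal L_kf\|+C\|f\|$. Hence \eqref{swap} is $O(k^3)$ on $\Gamma_k$. Also $\bT$ has an eigenvalue inside $\Gamma_k$, because $\bN$ sends an eigenfunction of $\mathcal L_k$ to one of $\bT$.

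Define $\bT'$ in the same way, using the Leray projection of the torus. The kernel of that projection is the periodization of the planar kernel, which is built from the Green function of $k^2-\Delta$. The translates of $D$ are at distance at least $2\pi-4>2$ from $D$. So on $D\times D$ the two kernels differ by a smooth function that is $O(e^{-k})$ together with its first derivatives. Therefore $\|\bT'-\bT\|=O(e^{-k})$.

For large $k$, the Riesz projection of $\bT'$ for $\Gamma_k$ is then close to that of $\bT$, and so is nonzero. By the analogue of \eqref{swap} on the torus, $\bL_k^0$ has spectrum inside $\Gamma_k$. By Step 1 this is an eigenvalue $\lambda_k\to2$. The numbers $\lambda_k-ik$ are eigenvalues for $u+e_3$, and (i) is proved.

\smallskip
\emph{Step 4: proof of} (ii). Fix $\rho\in(0,2)$, and take $k$ so large that $|\lambda_k-2|<\rho$. By Step 1, $\bL_k^\e$ has an eigenvalue in the disc $|\zeta-2|<\rho$ for small $\e$. By \eqref{two} it has none there for $\e=2/k^2$.

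For $\e>0$ the operators $\bL_k^\e$ form an analytic family with compact resolvent. So the number of eigenvalues in the disc can change only when one of them lies on its boundary. Hence for some $\e_k\in(0,2/k^2)$ there is an eigenvalue on the circle $|\zeta-2|=\rho$. A subsequence of these eigenvalues converges as $k\to\infty$. The countability statement was proved in Step 1. \qed

\subsection{Discussion}\label{S:disc}

Theorem \ref{T:main} is a property of the fluid equations and is false for the general class. Take $u=0$, $d=1$, no constraint, and
\[
\bA f=e^{ix_1}f-2\hat f(0)e^{2ix_1}.
\]
This is a rank one perturbation of a unitary operator, and $\ess$ is the unit circle. In the unit disc the perturbation determinant is $1-2\zeta$. So $1/2$ is a simple isolated eigenvalue, with eigenfunction $\sum_{k\le1}2^ke^{ikx_1}$.

For $\e>0$, an eigenfunction of $\bL^\e$ satisfies $(\zeta+\e|k|^2)\hat f(k)=\hat f(k-e_1)$ for $k\ne2e_1$. Square summability forces $\hat f(k)=0$ for all sufficiently negative $k_1$. Since $\bA$ raises $k_1$, either $f=0$ or $\zeta=-\e|k|^2$ for some $k$. Thus an arbitrarily small viscosity destroys the eigenvalue $1/2$.

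Conjugation by $(1-\Delta)^{m/2}$ preserves the class of operators and the viscous spectrum. Theorem \ref{T:general} therefore holds in every Sobolev space $H^m$, with the essential spectrum taken in that space.

Two questions are not answered here. For the general class, and for fluids in dimension $n\ge4$, we have not proved that the condition of Theorem \ref{T:general} is necessary at each individual point. Nor have we determined, for an arbitrary flow, which points inside the essential spectrum are limits of viscous eigenvalues.

\section{Appendix}

We use the quantization $\op[w]f(x)=\sum_ke^{ik\cdot x}w(x,k)\hat f(k)$, homogeneous symbols being cut off near $\xi=0$. The class $\mathcal S^m$ is defined by $|\partial_x^\alpha\partial_\xi^\beta w|\le C_{\alpha\beta}(1+|\xi|)^{m-|\beta|}$. A bounded sequence in $L^2(\T^n)$ is weakly null if and only if it tends to zero in $H^{-1}$.

\smallskip
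(A1) \emph{Calculus} \cite{Z}. Let $w$ range over a bounded set of scalar symbols in $\mathcal S^0$. Then $\op[w]$ is uniformly bounded on each $H^m$. The operators
\[
[\bA,\op[w]],\qquad[\bPi,\op[w]],\qquad[u\cdot\nabla,\op[w]]-\op[Xw]
\]
are uniformly bounded from $H^{-1}$ to $L^2$.

\smallskip
(A2) \emph{Semiclassical measures} \cite[Chapter 5]{Z}. Let $\|f_j\|=1$, $h_j\to0$ and $\sup_j h_j\|\nabla f_j\|<\infty$. Then there is a probability measure $\nu$ on $\T^n\times\R^n$ such that, along a subsequence,
\[
\|\op[w(x,h_j\xi)]f_j\|^2\to\int|w|^2d\nu
\]
for all smooth scalar $w$ that are Schwartz in the second variable.

\smallskip
(A3) \emph{Defect measures} \cite{G,T}. Let $f_j$ be a weakly null sequence of unit vectors. Then there is a nonnegative Hermitian matrix-valued measure $\bm$ on $\T^n\times S^{n-1}$, with $\tr\bm$ of mass one, such that, along a subsequence,
\[
\|\op[w]f_j\|^2\to\int\tr(w\,d\bm\,w^*)
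\]
for all smooth $0$-homogeneous matrix symbols $w$.

\smallskip
(A4) \emph{The inviscid group} \cite{V,Sh06}. Let $\bFi_tf=f\circ\varphi_{-t}$. Modulo compact operators,
\[
\op[w]\bFi_t=\bFi_t\op[w\circ\chi_t],\qquad\bG_t=\bFi_t\op[\bB_t],
\]
for $0$-homogeneous $w$. The first formula is the change of variables rule. The second follows from it and Duhamel's formula, since $\mathbf Y=\bFi_{-t}\bG_t$ solves $\dot{\mathbf Y}=\bFi_{-t}\bA\bFi_t\mathbf Y$.

\smallskip
(A5) \emph{Oscillating functions} \cite{Sh06}. Let $b$ and $S$ be smooth, with $S$ real and $\nabla S\ne0$ on $\supp b$. Then, in $L^2$ as $R\to\infty$,
\[
\bA(be^{iRS})=a_0(x,\nabla S)be^{iRS}+o(1).
\]
The same holds for $\bA^*$ and $\bPi$, with their principal symbols.

\smallskip
(A6) \emph{Dichotomies} \cite{CL,ShC}. Let $\Psi_t$, $t\in\R$, be a continuous linear cocycle on a finite-dimensional Hermitian bundle over a flow on a compact metric space. Suppose that neither $\Psi_t$ nor $(\Psi_t^*)^{-1}$ has a nonzero trajectory bounded on $\R$. Then $\Psi_t$ has an exponential dichotomy. That is, there are a continuous invariant splitting $E^s\oplus E^u$ and constants $C,\delta>0$ such that, for $t\ge0$,
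\[
|\Psi_tb|\le Ce^{-\delta t}|b|\ \text{ on }E^s,\qquad|\Psi_tb|\ge C^{-1}e^{\delta t}|b|\ \text{ on }E^u .
\]

\end{document}
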